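# The Exact Minimax Risk of Estimators in the Zone of Moderate Deviation Probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find, up to a factor $1+o(1)$, the smallest non-coverage probability of confidence balls of radius of order $b_n$ for a $d$-dimensional parameter, and we construct estimators attaining it. For $n^{-1/2}\ll b_n\ll n^{-1/4}$ this is done in every smooth model. The risk is the Gaussian tail multiplied by an explicit functional of a cubic form. If this form is not linear on the sphere, no estimator attains the Gaussian bound beyond $n^{-1/3}$. The rest of the zone $b_n\to0$ is covered under a condition which holds for almost every cubic form in every dimension. The risk is then expressed through the Chernoff information of at most $d+1$ distributions.

## 1 Introduction

A confidence set with a small significance level $\alpha$ depends on the tail of the distribution of an estimator. With $n$ observations, its radius $b_n$ has the order $(n^{-1}\ln(1/\alpha))^{1/2}$. The levels with $\alpha\to0$ and $\ln(1/\alpha)=o(n)$ thus correspond to the zone of moderate deviation probabilities, $b_n\to0$ and $nb_n^2\to\infty$.

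Most results on efficiency in this zone, and in the zone of large deviations, concern the logarithm of the error probability (see [2, 5, 7, 11, 12, 15]). They leave the level undetermined by an unbounded factor. Sharper bounds for median unbiased estimators of a scalar parameter were obtained by Akahira [1]. A sharp bound for all estimators was proved by Ermakov, in [5] for $d=1$ and in [6] for any $d$. For balls it reads

$$
\liminf_{n\to\infty}\ \sup_{|\theta-\theta_0|<C_nb_n}
\frac{P_\theta(|I^{1/2}(\theta_0)(\hat\theta_n-\theta)|>b_n)}{P(|\zeta|>n^{1/2}b_n)}\ge1. \tag{1.1}
$$

Here $I$ is the Fisher information, $\zeta$ is a standard Gaussian vector and $C_n\to\infty$. The bound is proved for $nb_n^{2+\lambda}\to0$, where $\lambda\le1$ measures the smoothness of the model. Hence it is confined to the Cramér zone $b_n=o(n^{-1/3})$.

Our goal is to find the true value of the minimax risk throughout the moderate deviation zone. It turns out that for $d\ge2$ the Gaussian tail ceases to be the answer exactly at the border of the Cramér zone.

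For example, consider a distribution on $d+1$ points close to the uniform one, and measure the error by the Hellinger distance normalized as in Section 2. Let $P(|\zeta|>x)=\alpha$ and $n^{1/6}\ll x\ll n^{1/2}$. The normal approximation suggests the radius $x/\sqrt n$. We show that the smallest possible radius is

$$
\frac{x}{\sqrt n}+\Big(\frac{d-1}{12\sqrt d}+o(1)\Big)\frac{x^2}{n}. \tag{1.2}
$$

The second term has the order of the linear term in the Bernstein inequality. For $d=1$ a shift of the estimator removes it. For $d\ge2$ no estimator does.

The reason is geometric. A likelihood region is a ball with a small odd deformation. To the first order this deformation preserves all widths, so two-point arguments do not detect it. It does increase the circumradius, which is determined by three or more points.

Several ingredients have antecedents. The gap between width and circumradius appears in mean estimation [8]. The Chernoff information of several distributions is known as an error exponent in finite decision problems [13, 14]. For a scalar location parameter, equalizing the likelihood at the ends of an interval goes back to [9, 17]. From [6] we take the idea of bounding the Bayes risk after localizing the estimator with accuracy $o(1/(nb_n))$. Our treatment of the roots of estimating equations is a smoothed version of the formulas in [10, 16].

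The letters $C,c$ denote positive constants. We write $u'v$ for the inner product, $K(Q,P)$ for the Kullback–Leibler divergence, and $x_n\ll y_n$ if $x_n/y_n\to0$. The unit sphere of $R^d$ is $S$. Its surface measure is $du$ (the counting measure if $d=1$), and $\sigma$ is the uniform distribution on $S$.

## 2 Main Results

Let $X_1,\dots,X_n$ be i.i.d. with distribution $P_\theta$, $\theta\in\Theta\subset R^d$, having density $f(x,\theta)$ with respect to a measure $\nu$. Put

$$
l(x,\theta)=\ln f(x,\theta),\qquad L(\theta)=\sum_{s=1}^n l(X_s,\theta),\qquad \tau(x,\theta)=I^{-1/2}(\theta)\nabla l(x,\theta).
$$

Fix an interior point $\theta_0$ of $\Theta$. The error of an estimate $a$ is measured by a function $D(a,\theta)\ge0$. We use the following conditions.

**A1.** In a neighbourhood of $\theta_0$ the density is positive and $l(x,\cdot)\in C^\infty$. The suprema $M_j(x)$ of $|\nabla^jl(x,\theta)|$, $j\ge1$, over this neighbourhood have all moments under $P_{\theta_0}$. For $M=1+M_1+M_2+M_3$ and some $c>0$ we have $E_{\theta_0}e^{cM}<\infty$.

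**A2.** The matrix $I(\theta_0)$ is positive definite.

**B1.** The function $D^2$ is $C^\infty$ near $(\theta_0,\theta_0)$, and $D^2(a,a+h)=h'I(a)h+O(|h|^3)$.

Let $\Theta_0$ be a sufficiently small closed ball centred at $\theta_0$, and let $\Theta_1$ be the concentric ball of half the radius. Estimators may be randomized and take values in $\Theta_0$. The last restriction is immaterial if $D(a,\theta)\ge c$ for $a\notin\Theta_0$, $\theta\in\Theta_1$.

Define the cubic form $T_a$ by

$$
\tfrac12D^2(a,a+h)-K(P_a,P_{a+h})=T_a(I^{1/2}(a)h)+O(|h|^4). \tag{2.1}
$$

The standard examples are as follows.

| Loss | $D^2(a,\theta)$ | $T_a(u)$ |
|---|---|---|
| Wald | $(\theta-a)'I(a)(\theta-a)$ | $\frac16E_a\nabla^3l(X,a)[h,h,h]$, $h=I^{-1/2}(a)u$ |
| Hellinger | $4\int(f^{1/2}(x,a)-f^{1/2}(x,\theta))^2d\nu$ | $\frac1{12}E_a(u'\tau(X,a))^3$ |
| Kullback–Leibler | $2K(P_a,P_\theta)$ | $0$ |

Write $T=T_{\theta_0}$ and, for $\beta>0$,

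$$
\kappa=\min_{t\in R^d}\max_{u\in S}\,(T(u)-t'u),\qquad
Z(\beta)=\min_{t\in R^d}\int_Se^{\beta(T(u)-t'u)}\sigma(du). \tag{2.2}
$$

Let $t(\beta)$ be the minimizer in the second formula. Since $T$ is odd, $\kappa$ is its uniform distance on $S$ from the linear functions. In particular, $\kappa=0$ if $d=1$. The local minimax risk is

$$
\mathcal R_n(b,w)=\inf_{\hat\theta_n}\ \sup_{|\theta-\theta_0|\le w}P_\theta(D(\hat\theta_n,\theta)>b).
$$

**Theorem 2.1.** *Assume A1, A2 and B1. Let $nb_n^2\to\infty$ and $b_n\ll w_n\ll1$. Then*

$$
\mathcal R_n(b_n,w_n)=P(|\zeta|>n^{1/2}b_n)\,Z(nb_n^3)\,\exp\{O(nb_n^3w_n)+o(1)\}. \tag{2.3}
$$

*The same formula holds for the maximal risk of $\tilde\theta_n+b_n^2I^{-1/2}(\theta_0)t(nb_n^3)$, projected on $\Theta_0$, where $\tilde\theta_n$ maximizes $L$ over $\Theta_0$.*

If $nb_n^4\to0$, one can take $nb_n^3w_n\to0$, and then (2.3) is an exact asymptotic formula.

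**Corollary 2.1.** *If $nb_n^3w_n\to0$, the ratio $\mathcal R_n(b_n,w_n)/P(|\zeta|>n^{1/2}b_n)$ tends to one if and only if $\kappa nb_n^3\to0$. If $nb_n^3\to\infty$, this ratio equals $\exp\{(\kappa+o(1))nb_n^3\}$ for any $w_n$ allowed in Theorem 2.1.*

**Corollary 2.2.** *Let $P(|\zeta|>x_n)=\alpha_n$, $x_n\gg n^{1/6}$ and $n^{-1/2}x_n\ll w_n\ll1$. Then*

$$
\inf\{b:\mathcal R_n(b,w_n)\le\alpha_n\}=\frac{x_n}{\sqrt n}+(\kappa+o(1))\frac{x_n^2}{n}.
$$

For exact asymptotics beyond $n^{-1/4}$ we need the first problem in (2.2) to be nondegenerate.

**B2.** For some $t$, the maximum of $T(u)-t'u$ on $S$ is attained exactly at affinely independent points $e_1,\dots,e_m$. There are $\lambda_i>0$ with $\sum\lambda_i=1$ and $\sum\lambda_ie_i=0$. The Hessians $H_i$ of $t'u-T(u)$ on $S$ at the points $e_i$ are positive definite.

The maximum in B2 equals $\kappa$. For $d=1$ the condition always holds, with $m=2$ and $\det H_i=1$. For $d\ge2$ it implies $3\le m\le d+1$, since an odd function with two antipodal maximizers is zero.

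We need polar coordinates for $D$. By Taylor's formula, $D^2(a,a+h)=h'I(a,h)h$ with a smooth symmetric matrix $I(a,h)$ such that $I(a,0)=I(a)$. Put $V(a,a+h)=I^{1/2}(a,h)h$, and let $\theta(a,\cdot)$ be the inverse of $V(a,\cdot)$. Then $u\mapsto\theta(a,\rho u)$, $u\in S$, parametrizes the surface $D(a,\cdot)=\rho$.

For $u_i\in S$ and $p_i>0$ with $\sum p_i=1$, consider

$$
\Lambda=-\ln\int\prod_{i=1}^mf^{p_i}(x,\theta(a,\rho u_i))\,d\nu . \tag{2.4}
$$

Lemma 4.1 shows that for $a\in\Theta_0$ and $0<\rho\le\rho_0$, with $\rho_0$ small, this function of $(u_i,p_i)_{i\le m}$ has exactly one critical point near $(e_i,\lambda_i)_{i\le m}$. From now on $u_i,p_i$ denote this point, $\theta_i=\theta(a,\rho u_i)$, and $\mathcal C(a,\rho)$ is the critical value. Since $\Lambda$ is concave in $p$, the value $\mathcal C(a,\rho)$ is the Chernoff information of $P_{\theta_1},\dots,P_{\theta_m}$. Let $Q_{a,\rho}$ be the distribution with density

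$$
q_{a,\rho}(x)=e^{\mathcal C(a,\rho)}\prod_i f^{p_i}(x,\theta_i).
$$

The same lemma shows that $T_a$ satisfies B2 with smoothly varying $\lambda_i(a)$ and $H_i(a)$. Put

$$
\gamma_i(a)=-\ln\big(\lambda_i(a)\sqrt{\det H_i(a)}\big),\qquad \Gamma(a)=\exp\sum_i\lambda_i(a)\gamma_i(a),
$$

$$
G_n(a,\rho)=\frac{\Gamma(a)}{\sqrt{2\pi n}\,\rho^{(d+1)/2}}\,e^{-n\mathcal C(a,\rho)}. \tag{2.5}
$$

Given a level $\alpha_n$, define the radius $\rho_n(a)$ by $G_n(a,\rho_n(a))=\alpha_n$. Let $\theta_n^*$ be a solution $a\in\Theta_0$ of the $d$ equations

$$
L(\theta_1)+\gamma_1(a)=\dots=L(\theta_m)+\gamma_m(a),\qquad
\mathrm{pr}\sum_{s=1}^n\big(\tau(X_s,a)-E_{Q_{a,\rho}}\tau(X,a)\big)=0. \tag{2.6}
$$

Here $\rho=\rho_n(a)$, and $\mathrm{pr}$ is the projection on the orthogonal complement of the vectors $u_i-u_1$. If there is no solution, put $\theta_n^*=\theta_0$.

**Theorem 2.2.** *Assume A1, A2, B1 and B2. Let $\alpha_n\to0$ and $\ln(1/\alpha_n)\ll n$. If $d\ge2$, let also $\ln(1/\alpha_n)\gg n^{1/3}$. Then*

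$$
\sup_{\theta\in\Theta_1}P_\theta\big(D(\theta_n^*,\theta)>\rho_n(\theta_n^*)\big)\le\alpha_n(1+o(1)). \tag{2.7}
$$

*For any estimators $\hat\theta_n$ and any balls $W_n\subset\Theta_1$ of radii $w_n\gg\rho_n(\theta_0)$,*

$$
\sup_{\theta\in W_n}P_\theta\big(D(\hat\theta_n,\theta)>\rho_n(\hat\theta_n)\big)\ge\alpha_n(1-o(1)). \tag{2.8}
$$

**Corollary 2.3.** *Assume A1, A2, B1 and B2, and let $n^{-1/3}\ll b_n\ll w_n\ll1$. Up to factors $1+o(1)$, the risk $\mathcal R_n(b_n,w_n)$ lies between the minimum and the maximum of $G_n(a,b_n)$ over $|a-\theta_0|\le2w_n$. In particular, for a location family with a translation invariant $D$,*

$$
\mathcal R_n(b_n,w_n)=G_n(\theta_0,b_n)(1+o(1)).
$$

**Theorem 2.3.** *In every dimension, B2 holds for all cubic forms outside a proper algebraic subset of the space of cubic forms.*

Theorem 2.1 is exact for $\ln(1/\alpha_n)\ll n^{1/2}$, and Theorem 2.2 is exact for $n^{1/3}\ll\ln(1/\alpha_n)\ll n$. Thus, for almost every $T$, they cover the whole zone.

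Let $d=2$. On the circle, $T$ is a linear function plus $\kappa\cos3(\varphi-\varphi_0)$. Hence $Z(\beta)=I_0(\kappa\beta)$, where $I_0$ is the modified Bessel function. Condition B2 means that $\kappa>0$, and then $\Gamma(\theta_0)=\kappa^{-1/2}$. For the normal family with unknown mean and variance and the Hellinger loss, $T=\frac{\sqrt2}{12}(3\cos\varphi-\cos^3\varphi)$ and $\kappa=\sqrt2/48$.

For the uniform distribution on $d+1\ge3$ points and the Hellinger loss, $T(u)=\frac{\sqrt{d+1}}{12}\sum_j u_j^3$ on the hyperplane $\sum_j u_j=0$ of $R^{d+1}$, where $u_j$ are the coordinates. The maximizers are the vertices of a regular simplex. Condition B2 holds with $t=0$ and $\kappa=(d-1)/(12\sqrt d)$, which gives (1.2).

Our smoothness assumptions are stronger than those of [6], and we treat balls rather than general symmetric convex sets. If B2 fails and $nb_n^4\not\to0$, we obtain only (2.3).

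The proofs are arranged as follows. Section 3 states general upper and lower bounds and derives Theorem 2.1. Section 4 derives Theorem 2.2. The general bounds are proved in Section 5. Two technical lemmas and Theorem 2.3 are proved in Section 6.

## 3 Proof of Theorem 2.1

We omit the index $n$. Let $b\to0$ and $nb^2\to\infty$, and put

$$
\beta=nb^3,\qquad \omega=b+\frac1{nb^2},\qquad \Delta=\max(b^{-1/2},\beta^{-1}),\qquad c_n=\frac{(nb^2)^{d/2-1}}{(2\pi)^{d/2}}.
$$

Then $\omega\to0$, $nb^2\omega=1+\beta$, $1\ll\Delta\ll1/b\ll\sqrt n$ and $nb/\Delta\le(nb^2)^2$. Also

$$
P(|\zeta|>n^{1/2}b)=(1+o(1))\,c_n\int_Se^{-nb^2/2}du. \tag{3.1}
$$

All estimates below are uniform in $x,a,\theta,u$. We have $f(x,\theta)\le f(x,\theta_0)e^{|\theta-\theta_0|M(x)}$. So, for small $\Theta_0$, an exponential moment of $M$ is bounded uniformly in $\theta\in\Theta_0$. By A1, divergences and integrals such as (2.4) are smooth functions of their parameters.

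Both main theorems use the same construction. A *scheme* consists of a radius function $\rho(a)$, distributions $Q_a$ with densities $q_a$, and an estimating function $\psi(x,a)\in R^d$. They are defined for $a\in\Theta_0$ and satisfy the following conditions, in which $\theta_a(u)=\theta(a,\rho(a)u)$.

**C1.** The function $\rho-b$ and its first two derivatives are $O(b^2)$.

**C2.** $\ln q_a(x)-l(x,a)=O(b^2M(x))$.

**C3.** The function $\psi-\tau$ is $C^1$ in $a$. It and its derivative are $O(bM(x))$. Moreover, $E_{Q_a}\psi(X,a)=O(1/(nb))$.

**C4.** For $u\in S$,

$$
l(x,\theta_a(u))-\ln q_a(x)=-k(a,u)+v(a,u)'\psi(x,a)+r(x,a,u),
$$

where $v=O(b)$, $E_{Q_a}r=0$, $|r|\le\epsilon(a,u)M(x)$ and $\epsilon=O(b^2)$. The functions $k$ and $\epsilon$ are continuous, and they are Lipschitz in $a$ with constant $O(b\omega)$.

Put $\Psi(a)=\sum_s\psi(X_s,a)$. Let $\hat a$ be any estimator that is a root of $\Psi$ in $\Theta_0$ whenever a root exists. The map $a\mapsto\theta_a(u)$ differs from the identity by $O(b)$ in the $C^1$ norm. So, for $\theta\in\Theta_1$, the equation $\theta_a(u)=\theta$ has a unique solution $a_\theta(u)$.

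**Lemma 3.1.** *For any scheme, uniformly in $\theta\in\Theta_1$,*

$$
P_\theta(D(\hat a,\theta)>\rho(\hat a))\le(1+o(1))\,c_n\int_Se^{-nk(a_\theta(u),u)+Cn\epsilon^2(a_\theta(u),u)}du+e^{-3nb^2/4}.
$$

Fix a continuous probability density $g$ supported in the unit ball, and put $g_\Delta(y)=\Delta^{-d}g(y/\Delta)$. Let $\Pi_a$ be the distribution of the sample whose density with respect to $Q_a^n$ is proportional to $g_\Delta(\Psi(a))$. It describes the samples that cause errors when $\hat a$ is close to $a$.

**Lemma 3.2.** *(i) If $E_{Q_a}\chi=0$ and $|\chi|\le CM$, then $E_{\Pi_a}|\sum_s\chi(X_s)|=O(\sqrt n)$.*

*(ii) There are events $A(a)$ with $\Pi_a(A(a))\to1$ on which $\sum_sM(X_s)\le Cn$ and, for $|\theta-a|=O(b)$,*

$$
\nabla L(\theta)=-nI(a)(\theta-a)+O(nb\omega),\qquad \nabla^2L(\theta)=-nI(a)+O(nb). \tag{3.2}
$$

Write a competing decision as $\tilde a=a+I^{-1/2}(a)z/(nb)$, and put

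$$
\phi_z(u)=L(\theta_{\tilde a}(u))-L(\theta_a(u)).
$$

If $|z|=O(1+\beta)$, then $|\tilde a-a|=O(b\omega)$, and (3.2) gives on $A(a)$

$$
\phi_z(u)=-z'u+O(\omega|z|). \tag{3.3}
$$

**Lemma 3.3.** *For any scheme there is a constant $C_1$ with the following property. Let $W\subset\Theta_1$ be a ball of radius $w\gg b$, and let $\alpha>0$ and $\eta\ge0$ depend on $n$. Suppose that for every $a\in W$ there is a probability measure $\mu_a$ on $S$ such that*

$$
c_ne^{-nk(a,u)}du\ge\alpha\,\mu_a(du),\qquad \int e^{C_1n\epsilon^2(a,u)}\mu_a(du)\le e^{\eta}, \tag{3.4}
$$

*and, with $\Pi_a$-probability tending to one uniformly in $a\in W$,*

$$
\inf_{|z|\le C_1(1+\beta)}\int e^{\phi_z/2}d\mu_a\ge e^{-\eta}. \tag{3.5}
$$

*Then, uniformly over all estimators,*

$$
\sup_{\theta\in W}P_\theta(D(\hat\theta,\theta)>\rho(\hat\theta))\ge(1-o(1))\,\alpha e^{-3\eta}.
$$

We next record the properties of $Z$. By oddness, the integral in (2.2) equals $\int\cosh(\beta(T-t'u))\,d\sigma$. Hence $Z$ is nondecreasing, $1\le Z(\beta)\le\cosh\kappa\beta$, and $Z(\beta)>1$ if $\kappa>0$.

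The vectors $t=t(\beta)$ are bounded. Indeed, let $\|T\|=\max_S|T|$ and $c_0=\sigma(|e'u|\ge1/2)$ for a unit vector $e$. If $|t|\ge2\|T\|$, comparison with $t=0$ and convexity give

$$
c_0\big(\cosh(\beta(|t|/2-\|T\|))-1\big)\le\cosh(\beta\|T\|)-1\le c_0\big(\cosh(\beta\|T\|/c_0)-1\big).
$$

So $|t|\le2(1+1/c_0)\|T\|$. The functions $T(u)-t(\beta)'u$ are therefore uniformly Lipschitz, and their maxima are at least $\kappa$. This yields

$$
\ln Z(\beta)=\kappa\beta+O(\ln\beta),\qquad\beta\to\infty. \tag{3.6}
$$

*Proof of Theorem 2.1.* Let $t=t(\beta)$ and $a^*=a-b^2I^{-1/2}(\theta_0)t$. Take

$$
\rho=b,\qquad Q_a=P_{a^*},\qquad\psi(x,a)=\tau(x,a^*).
$$

Conditions C1–C3 are immediate. By Taylor's formula, the decomposition in C4 holds with $v=bu$, $\epsilon=Cb^2$ and $k(a,u)=K(P_{a^*},P_{\theta_a(u)})$. This $k$ is smooth in $(a,b,u,t)$ and is $O(b^2)$, so its derivative in $a$ is also $O(b^2)$.

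The gradient of $K(P_a,P_\theta)$ in $a$ is $-I(a)(\theta-a)+O(|\theta-a|^2)$. Together with (2.1), this gives

$$
nk(a,u)=\tfrac12nb^2-\beta(T(u)-t'u)+O(\beta w),\qquad |a-\theta_0|\le2w. \tag{3.7}
$$

Also $n\epsilon^2=O(nb^4)=O(\beta w)$. Lemma 3.1 and (3.1) now give the upper bound in (2.3). The additive term of the lemma is negligible because $Z\ge1$.

The proof of Lemma 3.1 uses the value of $\hat a$ only on an event $B_N(\theta)$. On this event $L$ is strictly concave on $\Theta_0$ and has an interior critical point. There $\hat a=\tilde\theta_n+b^2I^{-1/2}(\theta_0)t$, so the bound applies to the estimator in the theorem.

For the lower bound take $\mu_a=\mu=Z(\beta)^{-1}e^{\beta(T(u)-t'u)}\sigma$. Since $t$ is the minimizer in (2.2), $\int u\,d\mu=0$. By Jensen's inequality and (3.3), for $|z|\le C_1(1+\beta)$,

$$
\ln\int e^{\phi_z/2}d\mu\ge-C\omega(1+\beta)=-Cnb^4-o(1).
$$

By (3.1) and (3.7), Lemma 3.3 applies with $\eta=Cnb^4+o(1)$ and

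$$
\alpha=(1-o(1))P(|\zeta|>n^{1/2}b)Z(\beta)e^{-C\beta w}.
$$

This completes the proof. ∎

Corollary 2.1 follows from the properties of $Z$. To get Corollary 2.2, take $b=n^{-1/2}x_n+\kappa_1x_n^2/n$ with a fixed real $\kappa_1$. By (2.3) and (3.6),

$$
\ln(\mathcal R_n(b,w)/\alpha_n)=(\kappa-\kappa_1+o(1))\,n^{-1/2}x_n^3.
$$

It remains to use the monotonicity of $\mathcal R_n$ in $b$.

## 4 Proof of Theorem 2.2

In the scheme above, the remainder $\sum_sr(X_s,a,u)$ has the order $\sqrt n\,b^2$. It is not negligible beyond $n^{-1/4}$. We now construct a scheme whose remainder vanishes in the directions in which the errors occur.

**Lemma 4.1.** *Assume B2. There are smooth functions $u_i(a,\rho)$, $p_i(a,\rho)$ near $(\theta_0,0)$, equal to $e_i,\lambda_i$ at that point. For $\rho>0$ they give the only critical point of (2.4) in a fixed neighbourhood of $(e_i,\lambda_i)_{i\le m}$. The function $\mathcal C$ is smooth, and*

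$$
\bar u:=\sum p_iu_i=O(\rho),\qquad \mathcal C=\tfrac12\rho^2+O(\rho^3),\qquad \ln q_{a,\rho}(x)-l(x,a)=O(\rho^2M(x)).
$$

*Moreover,*

$$
K(Q_{a,\rho},P_{\theta(a,\rho u)})=\mathcal C(a,\rho)+\rho^3\Xi(a,\rho,u), \tag{4.1}
$$

*where $\Xi$ is smooth and $c\min_i|u-u_i|^2\le\Xi\le C\min_i|u-u_i|^2$. The form $T_a$ satisfies B2 with the points $u_i(a,0)$ and the weights $\lambda_i(a)=p_i(a,0)$. The matrix $H_i(a)$ is the Hessian of $\Xi(a,0,\cdot)$ at $u_i(a,0)$.*

*The scheme.* The function $G_n(a,\cdot)$ decreases on $(0,\rho_0]$ from infinity to a value below $e^{-cn}$. So $\rho(a)=\rho_n(a)$ is well defined, and $n\rho^2(a)/2\sim\ln(1/\alpha)$ uniformly in $a$. Put $b=\rho(\theta_0)$. Then $b\to0$, $nb^2\to\infty$, and $\beta\to\infty$ if $d\ge2$.

At $\rho=\rho(a)$ the function $\ln G_n$ has the derivatives

$$
\partial_\rho\sim-nb,\qquad \partial_a,\ \partial_a^2=O(nb^3),\qquad\partial_a\partial_\rho=O(nb^2),\qquad\partial_\rho^2=O(n).
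$$

For $d=1$ we use here that $\Gamma\equiv2$. Implicit differentiation gives C1. Condition C2 holds for $Q_a=Q_{a,\rho(a)}$ by Lemma 4.1.

Define $\psi^0(x,a)$ and $\gamma(a)$ in $R^d$ by the linear systems

$$
\rho\,(u_i-u_1)'\psi^0=l(x,\theta_i)-l(x,\theta_1),\qquad \mathrm{pr}\,\psi^0=\mathrm{pr}\,(\tau-E_{Q_a}\tau),
$$

$$
(u_i-u_1)'\gamma=\gamma_i-\gamma_1,\qquad\mathrm{pr}\,\gamma=0,
$$

where $2\le i\le m$. They have unique solutions because the $u_i$ are affinely independent. Put $\psi=\psi^0+\gamma/(n\rho)$. Then the equation $\Psi(a)=0$ is exactly (2.6).

By Taylor's formula, $\rho^{-1}(l(x,\theta_i)-l(x,a))-u_i'\tau(x,a)$ and its derivative in $a$ are $O(bM)$. The vector $E_{Q_a}\tau$ and its derivative are $O(b^2)$. By (4.1), $E_{Q_a}l(X,\theta_i)$ does not depend on $i$, so $E_{Q_a}\psi^0=0$. This gives C3.

Write $K(u)$ for the left side of (4.1), and put

$$
r(x,a,u)=l(x,\theta_a(u))-\ln q_a(x)+K(u)-\rho\,(u-\bar u)'\psi^0(x,a).
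$$

Then $E_{Q_a}r=0$. The definitions of $q_a$ and $\psi^0$ give $r(x,a,u_i)=0$. The gradient of $r$ along $S$ is $O(b^2M)$. Hence C4 holds with

$$
v=\rho(u-\bar u),\qquad k=K(u)+(u-\bar u)'\gamma/n,\qquad\epsilon=Cb^2\min_i|u-u_i|.
$$

The Lipschitz constants of $k$ and $\epsilon$ in $a$ are $O(b^2+1/n)$, as required.

Substituting (4.1) and $G_n(a,\rho(a))=\alpha$, we obtain

$$
c_ne^{-nk(a,u)}=\alpha\Big(\frac{\beta}{2\pi}\Big)^{(d-1)/2}\frac{e^{-u'\gamma(a)}}{\Gamma(a)}\,e^{-n\rho^3\Xi(a,\rho,u)+O(b)}. \tag{4.2}
$$

The difference $\gamma_i-u_i'\gamma$ does not depend on $i$. Averaging it with the weights $\lambda_i(a)$ shows that it equals $\ln\Gamma(a)+O(b)$. Therefore

$$
e^{-u_i'\gamma(a)}/\Gamma(a)=\lambda_i(a)\sqrt{\det H_i(a)}\,(1+O(b)). \tag{4.3}
$$

*The case $d=1$.* Here $\epsilon=0$ and $c_ne^{-nk(a,\pm1)}=\frac12\alpha(1+O(b))$. Lemma 3.1 gives (2.7). By (3.3),

$$
\int e^{\phi_z/2}d\sigma\ge e^{-C\omega|z|}\cosh(z/2)\ge1-o(1).
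$$

So Lemma 3.3 with $\mu_a=\sigma$ gives (2.8). From now on $d\ge2$.

*The upper bound.* By Lemma 4.1, $n\epsilon^2\le Cb\,n\rho^3\Xi$. Hence the term $Cn\epsilon^2$ in Lemma 3.1 only multiplies $\Xi$ in (4.2) by $1-O(b)$.

Take disjoint caps $S_i$ of a small fixed radius around the points $u_i(\theta,0)$. Outside them $\Xi\ge c$, and the contribution to the integral is $o(\alpha)$.

We have $a_\theta(u)=\theta+O(b)$, and the derivative of $a_\theta(u)$ in $u$ is $O(b)$. So, in local coordinates on $S_i$, the substitution

$$
u\mapsto u-u_i\big(a_\theta(u),\rho(a_\theta(u))\big)
$$

has derivative $\mathrm{Id}+O(b)$. After this substitution, Laplace's method and (4.3) show that $S_i$ contributes $\alpha\lambda_i(\theta)(1+o(1))$. The sum of these terms is $\alpha(1+o(1))$, and $e^{-3nb^2/4}=o(\alpha)$. This proves (2.7).

*The lower bound.* Fix $a$, and let $\mu_a$ have density proportional to $e^{-nk(a,u)}$. Now centre the caps $S_i$ at the points $u_i=u_i(a,\rho(a))$. Laplace's method gives

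$$
c_n\int e^{-nk}du=\alpha(1+o(1)),\qquad\mu_a(S_i)=p_i+o(1),\qquad\int e^{C_1n\epsilon^2}d\mu_a=1+o(1).
$$

It remains to prove (3.5) with $\eta=o(1)$. The estimate (3.3) is too crude for this, and we use the equation defining $\rho(a)$.

Put $y=z/\sqrt\beta$. Then $|y|\le C\sqrt\beta$ and $|\tilde a-a|\le C|y|\sqrt{b/n}$. Let $\dot L(u)=\nabla_aL(\theta_a(u))$. On $A(a)$, condition C1 gives

$$
\phi_z(u)=(\tilde a-a)'\dot L(u)+O(n|\tilde a-a|^2).
$$

By (3.2), the derivative of $\dot L$ in $u$ is $-nbI^{1/2}(a)+O(nb^2)$ for $|u|\le1$. For $u\in S_i$ write $\xi=\sqrt\beta(u-u_i)$. We obtain

$$
\phi_z(u)=x_i-y'\xi+O(b|\xi|^2+b|y|^2),\qquad x_i=(\tilde a-a)'\dot L(u_i). \tag{4.4}
$$

We have $\sum_ip_ix_i=(\tilde a-a)'\sum_s\chi(X_s)$, where

$$
\chi(x)=\sum_ip_i\nabla_al(x,\theta_a(u))\big|_{u=u_i}.
$$

Since $(u_i,p_i)$ is a critical point of (2.4), $E_{Q_a}\chi$ is minus the gradient of $a\mapsto\mathcal C(a,\rho(a))$. The equation $G_n(a,\rho(a))=\alpha$ shows that this gradient is $O(1/n)$. By Lemma 3.2(i), $|\sum_s\chi(X_s)|\le b^{-1/4}\sqrt n$ with $\Pi_a$-probability tending to one. On this event

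$$
\Big|\sum_ip_ix_i\Big|\le Cb^{1/4}|y|\quad\text{for all }y. \tag{4.5}
$$

Let $\mu^i$ be $\mu_a$ conditioned on $S_i$, and put $N_i(y)=\int e^{-y'\xi/2-Cb|\xi|^2}d\mu^i$. The inequality between the arithmetic and geometric means with weights $p_i$, together with (4.4) and (4.5), gives

$$
\ln\int e^{\phi_z/2}d\mu_a\ge\sum_ip_i\ln N_i(y)-Cb^{1/4}|y|-Cb|y|^2-o(1). \tag{4.6}
$$

We claim that, uniformly in $|y|\le C\sqrt\beta$,

$$
\sum_ip_i\ln N_i(y)\ge c|y|^2-o(1). \tag{4.7}
$$

Let $y_i$ be the projection of $y$ on the tangent space at $u_i$. Since $m\ge3$, two of the $u_i$ are not parallel, and so $\sum p_i|y_i|^2\ge c|y|^2$. On any bounded set of $y$, Laplace's method gives $\ln N_i(y)=y_i'H_i^{-1}(a)y_i/8+o(1)$. This proves (4.7) on that set.

For large $|y|$, integrate only over those $\xi$ whose tangential part is within distance one of $-c_1y_i$. If $c_1$ is small, these points lie in $S_i$. The density of the tangential part there is at least $ce^{-C|\xi|^2}$. The normal part of $\xi$ has length $|\xi|^2/(2\sqrt\beta)$, so it contributes $O(|\xi|^2)$ to $y'\xi$. Hence

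$$
\ln N_i(y)\ge\tfrac12c_1|y_i|^2-Cc_1^2|y|^2-|y|-C,
$$

with $C$ independent of $c_1$. For a sufficiently small $c_1$, this proves (4.7) for all large $|y|$.

By (4.7), the right side of (4.6) is at least $-o(1)$, uniformly in $y$. Lemma 3.3 now gives (2.8). ∎

To prove Corollary 2.3, apply (2.7) with $\alpha_n$ equal to the maximum in its statement, and (2.8) with $\alpha_n$ equal to the minimum. For $|a-\theta_0|\le2w_n$ we have $\rho_n(a)\le b_n$ in the first case and $\rho_n(a)\ge b_n$ in the second. A ball of radius $O(b_n)$ with any other centre does not meet the set $|\theta-\theta_0|\le w_n$.

## 5 Proofs of Lemmas 3.1–3.3

We use the following local limit theorem. It needs no non-lattice condition because $\Delta\to\infty$.

**Lemma 5.1.** *For each $n$, let $Y_1,\dots,Y_n$ be i.i.d. vectors in $R^d$ with covariance matrix $\mathrm{Id}+o(1)$ and $E|Y_1|^3\le C$. If $1\ll\Delta\ll\sqrt n$, then*

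$$
(2\pi n)^{d/2}Eg_\Delta(Y_1+\dots+Y_n)=e^{-n|EY_1|^2/2}+o(1).
$$

The lemma holds for arbitrary sequences of distributions, so its applications below are uniform in all parameters.

*Proof of Lemma 3.2.* By C2, C3 and Lemma 5.1,

$$
E_{Q_a}g_\Delta(\Psi(a))=(2\pi n)^{-d/2}(1+o(1)). \tag{5.1}
$$

Let $E_{Q_a}r=0$ and $|r|\le\epsilon M$, where $\epsilon\to0$. Then $E_{Q_a}e^r\le e^{C\epsilon^2}$. Applying Lemma 5.1 under the distribution with density proportional to $e^rq_a$, we get

$$
E_{Q_a}\big[g_\Delta(\Psi(a))e^{\sum_sr(X_s)}\big]\le(2\pi n)^{-d/2}(1+o(1))e^{Cn\epsilon^2}. \tag{5.2}
$$

Taking for $r$ the coordinates of $\pm\chi/\sqrt n$ gives (i).

Fix $C_0>\sup_{\Theta_0}E_\theta M$. Let $B_N(a)$ be the event that $\sum_sM(X_s)\le C_0n$ and

$$
|\nabla L(a)|\le Nnb,\qquad|\nabla^2L(a)+nI(a)|\le Nnb,\qquad\Big|\Psi(a)-\sum_s\tau(X_s,a)\Big|\le Nnb\omega.
$$

Let $P$ be $Q_a$, or $P_\theta$ with $|\theta-a|\le Cb$. The functions $\nabla l$, $\nabla^2l+I$ and $(\psi-\tau)/b$, taken at $a$, are $O(M)$. Their $P$-means are $O(b)$, $O(b)$ and $O(\omega)$. By the Bernstein inequality, for a sufficiently large constant $N$ and all large $n$,

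$$
P^n(B_N(a)^c)\le e^{-nb^2}. \tag{5.3}
$$

Put $A(a)=B_N(a)\cap\{|\Psi(a)|\le\Delta\}$. By (5.1) and (5.3),

$$
\Pi_a(A(a)^c)\le C(\sqrt n/\Delta)^de^{-nb^2}\to0.
$$

On $A(a)$ we have $\nabla L(a)=O(\Delta+nb\omega)=O(nb\omega)$. The third derivatives of $L$ are $O(n)$. This gives (3.2). ∎

We collect some facts used in both remaining proofs. Put $J(a)=\sqrt{\det I(a)}$. On $B_N(a)$, condition C3 gives, for all $\tilde a\in\Theta_0$,

$$
n^{-1}\partial\Psi(\tilde a)=-I^{1/2}(a)+O(b)+O(|\tilde a-a|). \tag{5.4}
$$

The constant in the last term does not depend on $N$. Since $\Theta_0$ is small, it follows that $|\Psi(a_1)-\Psi(a_2)|\ge cn|a_1-a_2|$ on $\Theta_0$. The same estimate for $\nabla^2L$ shows that $L$ is strictly concave there.

Put $U(a,\theta)=bV(a,\theta)/\rho(a)$. The confidence set with centre $a$ is $\Omega(a)=\{\theta:|U(a,\theta)|\le b\}$. For $|a-\theta|=O(b)$,

$$
\partial_\theta U=I^{1/2}(a)+O(b),\qquad\partial_aU=-I^{1/2}(a)+O(b). \tag{5.5}
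$$

Let $\theta_a(u,h)$ be the point at which $U(a,\cdot)=(b+h)u$, so that $\theta_a(u,0)=\theta_a(u)$. Let $|\tilde a-a|=O(b\omega)$ and $-b\le h\le Cb$. Integrating (3.2) in $h$, we get on $A(a)$

$$
L(\theta_{\tilde a}(u,h))=L(\theta_{\tilde a}(u))-nbh-\tfrac12nh^2+O(nb\omega|h|). \tag{5.6}
$$

Put $R(u)=\sum_sr(X_s,a,u)$. Since $b\Delta\to0$, condition C4 gives on $A(a)$

$$
L(\theta_a(u))=\sum_s\ln q_a(X_s)-nk(a,u)+R(u)+o(1). \tag{5.7}
$$

*Proof of Lemma 3.1.* By (5.3), we may work on $B_N(\theta)$ at the cost of $e^{-nb^2}$. There $\Psi(\theta)=O(nb)$. By (5.4) and the contraction principle, $\Psi$ takes each value $y$ with $|y|\le\Delta$ exactly once in $\Theta_0$, at a point with $|a-\theta|\le C_2b$. Therefore

$$
\int_{|a-\theta|\le C_2b}g_\Delta(\Psi(a))\,n^dJ(a)\,da=1+O(b).
$$

The integrand vanishes unless $|a-\hat a|\le C\Delta/n$. Let $\mathcal A$ be the set of $a$ with $|a-\theta|\le C_2b$ and $|U(a,\theta)|>b-C\Delta/n$. We obtain

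$$
P_\theta(\theta\notin\Omega(\hat a))\le e^{-nb^2}+(1+o(1))\int_{\mathcal A}E_\theta\, g_\Delta(\Psi(a))\,n^dJ(a)\,da. \tag{5.8}
$$

Now choose the constant $N$ in $A(a)$ so that (5.3) holds for $|a-\theta|\le C_2b$. The complements of the events $A(a)$ contribute at most $C(nb/\Delta)^de^{-nb^2}$ to (5.8).

Write $U(a,\theta)=(b+h)u$. Pass from $P_\theta$ to $Q_a$ and use (5.6), (5.7) and (5.2):

$$
E_\theta[g_\Delta(\Psi(a));A(a)]\le\frac{1+o(1)}{(2\pi n)^{d/2}}\exp\{-nk(a,u)+Cn\epsilon^2(a,u)-nbh+Cnb\omega|h|\}.
$$

By (5.5), $|a-a_\theta(u)|\le C|h|$. The Lipschitz condition in C4 therefore allows us to replace $a$ by $a_\theta(u)$ in the exponent, with a larger $C$.

Again by (5.5), $J(a)\,da=(1+O(b))(b+h)^{d-1}dh\,du$. Finally,

$$
\int_{-C\Delta/n}^\infty(b+h)^{d-1}e^{-nbh+Cnb\omega|h|}dh=(1+o(1))\frac{b^{d-2}}n,
\qquad \frac{n^d}{(2\pi n)^{d/2}}\cdot\frac{b^{d-2}}n=c_n.
$$

Since $nb/\Delta\le(nb^2)^2$, the additive errors sum to less than $e^{-3nb^2/4}$. ∎

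*Proof of Lemma 3.3.* Let $W'$ be the ball concentric with $W$ of radius $w-Cb$, where $C$ is large. For a decision $\tilde a$ put

$$
F(\tilde a)=\int_{W\setminus\Omega(\tilde a)}e^{L(\theta)}J(\theta)\,d\theta.
$$

We first show that, if $C_1$ is large and $a\in W'$, then on $A(a)$

$$
\inf_{\tilde a\in\Theta_0}F(\tilde a)\ge(1-o(1))\frac{b^{d-2}}n\inf_{|z|\le C_1(1+\beta)}\int_Se^{L(\theta_a(u))+\phi_z(u)}du. \tag{5.9}
$$

Put $\delta=I^{1/2}(a)(\tilde a-a)=z/(nb)$. The inequality $|z|\le C_1(1+\beta)$ means that $|\delta|\le C_1b\omega$. In the coordinates $(u,h)$ around any centre, $J(\theta)\,d\theta=(1+O(b))(b+h)^{d-1}dh\,du$.

Let $|\delta|\le C_1b\omega$. Integrate over the points $\theta_{\tilde a}(u,h)$ with $0<h<b\sqrt\omega$. Since $nb^2\sqrt\omega\to\infty$, formula (5.6) gives

$$
F(\tilde a)\ge(1-o(1))\frac{b^{d-2}}n\int_Se^{L(\theta_{\tilde a}(u))}du,
$$

as required.

Let $|\delta|>C_1b\omega$. Consider the points $\theta_a(u,h)$ with

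$$
u'\delta\le-|\delta|/2,\qquad-C_1b\omega/3\le h\le-C_1b\omega/4.
$$

They lie outside $\Omega(\tilde a)$. If $|\delta|/b$ exceeds a large constant, this holds because $\Omega(a)$ and $\Omega(\tilde a)$ are disjoint. Otherwise (5.5) gives

$$
u'U(\tilde a,\theta_a(u,h))=b+h-u'\delta+O(b|\delta|)>b.
$$

At these points (5.6) gives $L\ge L(\theta_a(u))+C_1(1+\beta)/5$. Taking $h=-b$ in (5.6), we also see that the oscillation of $L(\theta_a(\cdot))$ on $S$ is at most $C(1+\beta)$, with $C$ independent of $C_1$. Since $b\omega\ge1/(nb)$,

$$
F(\tilde a)\ge cC_1\frac{b^{d-2}}n\,e^{(C_1/5-C)(1+\beta)}\max_{u\in S}e^{L(\theta_a(u))}.
$$

For large $C_1$ this exceeds the expression in (5.9) at $z=0$. So (5.9) is proved.

Let $A'(a)$ be the part of $A(a)$ on which (3.5) holds, and put $Y=\int e^{-R}d\mu_a$. By the Cauchy–Schwarz inequality, on $A'(a)$,

$$
\int e^{R+\phi_z}d\mu_a\ge Y^{-1}\Big(\int e^{\phi_z/2}d\mu_a\Big)^2\ge Y^{-1}e^{-2\eta}.
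$$

Together with (5.9), (5.7) and (3.4), this gives on $A'(a)$

$$
\inf_{\tilde a}F(\tilde a)\ge(1-o(1))\frac{b^{d-2}}{nc_n}\,\alpha e^{-2\eta}\,Y^{-1}\prod_sq_a(X_s). \tag{5.10}
$$

Take $C_1$ larger than the constant in (5.2). Then $E_{\Pi_a}Y\le(1+o(1))e^\eta$ by (3.4), and so

$$
E_{\Pi_a}[Y^{-1};A'(a)]\ge\frac{\Pi_a(A'(a))^2}{E_{\Pi_a}Y}\ge(1-o(1))e^{-\eta}. \tag{5.11}
$$

If $A(a)$ occurs for some $a$, then $\Psi$ is injective on $\Theta_0$. Hence, by (5.4) and a change of variables, every sample satisfies

$$
\int_{W'}1_{A'(a)}\,g_\Delta(\Psi(a))\,n^dJ(a)\,da\le1+O(b).
$$

Multiply this inequality by $F(\hat\theta)$ and integrate with respect to $\nu^n$ and the randomization. By (5.10), (5.1) and (5.11),

$$
\int_WP_\theta(\theta\notin\Omega(\hat\theta))J(\theta)\,d\theta\ge(1-o(1))\,\alpha e^{-3\eta}\int_{W'}J(a)\,da.
$$

Since $w\gg b$, the ratio $\int_{W'}J\big/\int_WJ$ tends to one. ∎

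## 6 Proofs of Lemmas 4.1, 5.1 and Theorem 2.3

*Proof of Lemma 4.1.* At first let $u_i,p_i$ be free variables, and put $\bar u=\sum p_iu_i$. We have

$$
l(x,\theta(a,\rho u))-l(x,a)=\rho u'\tau(x,a)+O(\rho^2M(x)). \tag{6.1}
$$

By (2.1), the $P_a$-mean of the left side is $-\rho^2/2+\rho^3T_a(u)+O(\rho^4)$. Consequently, $\Lambda/\rho^2$ extends smoothly to $\rho=0$, where it equals $(1-|\bar u|^2)/2$.

The map $(u_i,p_i)\mapsto\bar u$ is a submersion at $(e_i,\lambda_i)$. Indeed, variations of $u_1$ give all vectors orthogonal to $e_1$, and variations of $p$ give $e_1=\sum_j\lambda_j(e_1-e_j)$. So we can choose local coordinates $(\bar u,y)$.

By the implicit function theorem, the equation $\partial_{\bar u}(\Lambda/\rho^2)=0$ has a unique smooth local solution $\bar u(a,\rho,y)=O(\rho)$. Let $\tilde\Lambda(a,\rho,y)$ be the corresponding value of $\Lambda$. It differs from the value at $\bar u=0$ by $O(\rho^4)$.

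If $\bar u=0$, the linear terms of (6.1) cancel in (2.4), and

$$
\Lambda=\tfrac12\rho^2-\rho^3\sum p_iT_a(u_i)+O(\rho^4).
$$

Thus $(\tilde\Lambda-\rho^2/2)/\rho^3$ is smooth. At $\rho=0$ it is the function $-\sum p_iT_a(u_i)$ on the manifold $\bar u=0$.

On this manifold B2 gives

$$
\kappa-\sum p_iT(u_i)=\sum p_i(\kappa+t'u_i-T(u_i))\ge c\sum|u_i-e_i|^2.
$$

Affine independence gives $|p-\lambda|\le C\max_i|u_i-e_i|$ there. So at $(\theta_0,0)$ the function $(\tilde\Lambda-\rho^2/2)/\rho^3$ has a nondegenerate minimum in $y$. A second use of the implicit function theorem gives the critical point, its uniqueness and its smoothness. The estimates for $\bar u$, $\mathcal C$ and $\ln q_{a,\rho}$ follow.

Write $Q=Q_{a,\rho}$, and let $K(u)$ be the left side of (4.1). Stationarity in $p$ means that $E_Ql(X,\theta_i)$ does not depend on $i$. Hence $K(u_i)=\mathcal C$. Stationarity in $u_i$ means that the gradient of $K$ along $S$ vanishes at $u_i$.

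We have $K(Q,P_a)=O(\rho^4)$ and $E_Q\tau(X,a)=-\rho^2t_a+O(\rho^3)$ for a smooth vector $t_a$. By (6.1),

$$
K(u)=\tfrac12\rho^2-\rho^3(T_a(u)-t_a'u)+O(\rho^4).
$$

Thus $\Xi$ is smooth and vanishes at the points $u_i$ together with its gradient. Also, $\Xi(a,0,u)$ differs from $t_a'u-T_a(u)$ by a constant.

Put $a=\theta_0$ and $\rho=0$. The values at the points $e_i$ show that $(t_{\theta_0}-t)'e_i$ does not depend on $i$. It is therefore zero, since $\sum\lambda_ie_i=0$. The gradient at $e_1$ shows that $t_{\theta_0}-t$ is parallel to $e_1$. Hence $t_{\theta_0}=t$ and

$$
\Xi(\theta_0,0,u)=\kappa+t'u-T(u).
$$

By B2 and continuity, the two-sided bound on $\Xi$ holds near $(\theta_0,0)$. At $\rho=0$ this bound and the identity $\bar u=0$ give B2 for $T_a$. ∎

*Proof of Lemma 5.1.* We follow the standard Fourier argument [3, Chapter 10]. Passing to a subsequence, we may assume that $e^{-n|EY_1|^2/2}\to c_*$. Let $m_n$ be the distribution of $\Delta^{-1}\sum Y_s$ multiplied by $(2\pi n)^{d/2}\Delta^{-d}$. Let $\varphi$ be the characteristic function of $Y_1$.

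If $h$ is continuous and integrable and its Fourier transform $\hat h$ has compact support, then

$$
\int h\,dm_n=(2\pi)^{-d/2}\int\hat h(\Delta y/\sqrt n)\,\varphi^n(y/\sqrt n)\,dy.
$$

On the support of the integrand $|y|/\sqrt n\le C/\Delta\to0$, so $|\varphi^n(y/\sqrt n)|\le e^{-|y|^2/4}$. For fixed $y$,

$$
\varphi^n(y/\sqrt n)=\exp\{i\sqrt n\,y'EY_1-|y|^2/2\}+o(1).
$$

By dominated convergence, $\int h\,dm_n\to c_*\int h\,dx$.

Apply this to $h_0(x)e^{i\xi'x}$, where $h_0(x)=\prod_jx_j^{-2}(\sin^2x_j+\sin^2(\sqrt2x_j))>0$. By the continuity theorem, $h_0\,dm_n$ converges weakly to $c_*h_0\,dx$. It remains to integrate the bounded continuous function $g/h_0$. ∎

*Proof of Theorem 2.3.* Let $d\ge2$. We use the following facts of semialgebraic geometry [4].

- Sets defined by first order formulas with polynomial inequalities are semialgebraic.
- A semialgebraic family of nonempty sets has a semialgebraic selection.
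- A semialgebraic map on an open set is $C^1$ on a dense open subset.
- A semialgebraic set with empty interior lies in a proper algebraic set.

The set of forms violating B2 is semialgebraic. Suppose that it contains a nonempty open set. We shrink this open set finitely many times, so that the objects selected below are $C^1$ functions of $T$ and their numbers are constant.

We may assume that $\kappa>0$, since the forms with $\kappa=0$ make up a proper subspace. Select a minimizer $t$ in the definition of $\kappa$, and put

$$
\Xi_T(u)=\kappa+t'u-T(u)\ge0,\qquad u\in S.
$$

Since $\Xi_T(u)+\Xi_T(-u)=2\kappa$, distinct zeros of $\Xi_T$ are not parallel.

A dot denotes differentiation with respect to $T$ in the direction of a cubic form $\dot T$. Any selected zero $v=v(T)$ is a critical point of $\Xi_T$. Differentiating $\Xi_T(v)=0$, we get

$$
\dot T(v)=\dot\kappa+\dot t'v. \tag{6.2}
$$

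*The zeros are affinely independent.* Suppose that this fails on an open set. Select a minimal affinely dependent set of zeros $v_1,\dots,v_r$, where $r\le d+2$. Their linear span has dimension at least $r-2$. Choose among them a basis of the span containing $v_1$.

Take a linear form vanishing at the other basis vectors but not at $v_1$. For each of the at most two remaining points, take a linear form vanishing at that point but not at $v_1$. Multiply these forms, adding factors $v_1'u$ if needed. We obtain a cubic form $\dot T$ that vanishes at $v_2,\dots,v_r$ but not at $v_1$. This contradicts (6.2), because $v_1$ is an affine combination of $v_2,\dots,v_r$.

So we may assume that the zeros are affinely independent. The origin lies in their convex hull, since otherwise a small change of $t$ would reduce the maximum of $T(u)-t'u$. Select zeros $e_1,\dots,e_m$ with $\sum\lambda_ie_i=0$, $\lambda_i>0$ and $\sum\lambda_i=1$. Then $m\ge3$. Their linear span $\mathcal E$ equals their affine span, and any $m-1$ of them form a basis of $\mathcal E$. Let $H_i\ge0$ be the Hessian of $\Xi_T$ at $e_i$.

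Let $\dot T$ vanish at all the $e_i$. By (6.2), $\dot\kappa=0$ and $\dot t\perp\mathcal E$. Differentiating the condition that $e_i$ is critical and the identity $\sum\lambda_ie_i=0$, we get

$$
H_i\dot e_i=\nabla\dot T(e_i)-\dot t,\qquad\sum\lambda_i\dot e_i\in\mathcal E. \tag{6.3}
$$

If also $\nabla\dot T(e_i)=0$ for all $i$, then (6.3) gives $\sum\lambda_i\dot e_i'H_i\dot e_i=0$. Hence in that case

$$
H_i\dot e_i=0,\qquad\dot t=0,\qquad\dot\kappa=0. \tag{6.4}
$$

*There are no other zeros.* Suppose that a further zero $v$ can be selected on an open set. Take $\dot T(u)=(\eta'u)^3$ with $\eta\perp\mathcal E$. By (6.2) and (6.4), $\eta'v=0$. Thus $v\in\mathcal E$, contrary to affine independence.

*The Hessians are nondegenerate.* Suppose that a unit tangent vector $\xi$ with $H_1\xi=0$ can be selected on an open set. Work in a fixed chart near $e_1$. Since $\Xi_T\ge0$, the third derivative of $\Xi_T$ at $e_1$ vanishes as a trilinear form on $\ker H_1$.

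Take $\dot T(u)=(\eta'u)^2e_1'u$ with $\eta\perp\mathcal E$. By (6.4), $\dot e_1\in\ker H_1$. Differentiating $\xi'H_1\xi=0$ therefore gives $2(\eta'\xi)^2=0$. So $\xi\in\mathcal E$.

Finally, take $\dot T(u)=(\xi'u)\ell_1(u)\ell_2(u)$. Here $\ell_1,\ell_2$ are linear forms equal to one at $e_1$, the form $\ell_1$ vanishes at $e_2,\dots,e_{m-1}$, and $\ell_2$ vanishes at $e_m$. This $\dot T$ vanishes at all the $e_i$, and $\xi'\nabla\dot T(e_1)=1$. But (6.3) gives

$$
\xi'\nabla\dot T(e_1)=\xi'H_1\dot e_1+\xi'\dot t=0,
$$

a contradiction.

Thus B2 holds on a nonempty open subset of the set on which it was supposed to fail. Therefore the set of forms violating B2 has empty interior and lies in a proper algebraic set. ∎
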